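\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Int}{int}
\newcommand{\Man}{\mathsf{Man}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\cT}{\check{T}}
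\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}[1]{\langle #1\rangle}

\begin{document}

\title{Manifold calculus without isotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boavida de Brito and Weiss identified the Taylor tower of a continuous presheaf on smooth manifolds with its tower of homotopy sheafifications for the topologies $\sJ_k$. Their theorem and its later extensions need the presheaf to be isotopy invariant. We remove this hypothesis. For every presheaf on smooth, PL or topological manifolds and every $k\le\infty$, the sheafification is obtained by forming the Taylor approximation with smaller and smaller discs. This rests on two results about an arbitrary metrisable space $X$: a single \v{C}ech construction sheafifies, and $\sJ_k$ is hypercomplete exactly when the finite powers $X^j$, $j\le k$, are. We also show that in dimension $d$ the $k$th stage loses at most $k(d+1)$ degrees of connectivity, and that this bound is optimal.
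\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a contravariant functor from the poset $\sO(M)$ of open subsets of a $d$-manifold $M$ to spaces. Manifold calculus \cite{Wei} approximates $F$ by the functors
\[
T_kF(U)=\holim_{V\in\sO_k(U)}F(V),
\]
where $\sO_k(U)$ consists of the disjoint unions of at most $k$ open discs in $U$. Call a collection of open subsets of $U$ a \emph{$k$-cover} if every subset of $U$ with at most $k$ elements lies in one of them. These covers define a Grothendieck topology $\sJ_k$. We allow $k=\infty$, and then read `at most $k$' as `finitely many'.

Boavida de Brito and Weiss \cite[Theorem 1.2 and Proposition 8.3]{BW} proved that $T_kF$ models the homotopy $\sJ_k$-sheafification when $F$ is a continuous presheaf on smooth manifolds. Arakawa \cite[\S1 and \S4]{Ara} extended the theory to topological manifolds and to all target $\infty$-categories with limits; see also \cite{KK} for the topological case. In these results $F$ takes isotopy equivalences to equivalences.

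That hypothesis plays no part in the definition of $\sJ_k$, and many $\sJ_k$-sheaves do not satisfy it. An example is $U\mapsto C^\infty(U^k)$. Dually, the factorization algebras of most field theories are not locally constant \cite{CG}. But the hypothesis cannot simply be deleted. If $F(U)$ is the set of bounded functions on $U$ and $k,d\ge1$, then $T_kF$ agrees with $F$ on discs, so it fails descent for an exhaustion of $\RR^d$ by bounded discs. We show that the remedy is to let the discs shrink.

\begin{defn}
The \textbf{\v{C}ech--Taylor approximation} of $F$ is
\[
\cT_kF(U)=\hocolim_{\sU}\ \holim_{V\in\sO_k(U)\cap\,\sU}F(V),
\]
where $\sU$ runs through the $k$-covers of $U$ which are closed under passage to open subsets, directed by reverse inclusion.
\end{defn}

Let $\Man$ be the ordinary category of smooth, PL or topological $d$-manifolds and open embeddings. Our main result is the following.

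\begin{thm}\label{main}
Let $0\le k\le\infty$ and let $F$ be any presheaf of spaces on $\Man$ or on $\sO(M)$. Then $F\to\cT_kF$ is a homotopy $\sJ_k$-sheafification.
\end{thm}

For isotopy invariant $F$ the direct system is essentially constant and we recover $T_kF$ (Remark \ref{old}). The proof uses neither handles nor good covers, and it settles the underlying questions for all metrisable spaces. Let $P_kF(U)=\hocolim_\sU\holim_{V\in\sU}F(V)$ be the \v{C}ech, or plus, construction. On a general site it has to be iterated transfinitely to produce a homotopy sheaf. Call a topology \emph{hypercomplete} if equivalences of homotopy sheaves are detected on stalks. For $\sJ_k$ the stalks are taken at the subsets with at most $k$ elements.

\begin{thm}\label{general}
Let $X$ be a metrisable space and $0\le k\le\infty$.
\begin{enumerate}
\item For every presheaf $F$ on $\sO(X)$, the map $F\to P_kF$ is a homotopy $\sJ_k$-sheafification.
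\item The topology $\sJ_k$ on $\sO(X)$ is hypercomplete if and only if the space $X^j$ is hypercomplete for every finite $j\le k$.
\end{enumerate}
\end{thm}

The condition in (2) holds when $X$ has finite covering dimension, and for $k\ge1$ it fails for the Hilbert cube. So on manifolds, and on finite-dimensional metrisable stratified spaces, every Weiss sheaf or cosheaf satisfies hyperdescent (Corollary \ref{targets}). The case $k=\infty$ needs its own argument, because a $\sJ_\infty$-sheaf need not be the limit of its Taylor tower (Example \ref{diverge}). For finite $k$ there is a sharp quantitative statement.

\begin{thm}\label{bound}
Let $k<\infty$. If a map of presheaves $F\to F'$ is $n$-connective on $\sO_k(M)$, then $\cT_kF(M)\to\cT_kF'(M)$ is $(n-k(d+1))$-connective. For $k,d\ge1$ the constant $k(d+1)$ is optimal on every non-empty closed $d$-manifold.
\end{thm}

Some special cases were known. For ordinary open covers, which is essentially the case $k=1$, hypercompleteness in finite dimensions is due to Lurie \cite[\S7.2]{HTT}. Glass and Minichiello \cite{GM} show in that setting that one plus construction sheafifies a presheaf of sets. If $M$ has a basis of multi-discs closed under intersections, as smooth manifolds do, then Weiss sheaves are determined by their values on it; see \cite{CG,KSW}, and compare \cite[\S2.6]{AF}. This gives neither a formula for sheafification nor hypercompleteness. To our knowledge the three theorems are new for $2\le k\le\infty$, even for smooth manifolds.

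Our method is to describe each layer of the tower by an ordinary sheaf on a space of finite subsets of $X$. For isotopy invariant functors such descriptions go back to \cite[\S8]{Wei}; see also \cite{ST}. Small discs appear in \cite[\S3]{Wei}, and the filtration of the Ran space by cardinality is used in \cite[\S5.5.1]{HA}. The passage to $k=\infty$ is in the spirit of Haver's treatment of countable-dimensional spaces \cite{Hav}.

\subsection*{Outline of the paper}
Section 2 recalls homotopy sheaves. Section 3 proves two gluing lemmas, which section 4 uses to identify the layers. Theorems \ref{main} and \ref{general} are proved in sections 5 and 6, and Theorem \ref{bound} in section 7. Section 8 compares sheaves with polynomial functors, and section 9 treats manifolds with boundary.

\subsection*{Spaces and notation}
Presheaves take values in the $\infty$-category of spaces unless stated otherwise. Sheaves, fibres and pullbacks are meant in the homotopical sense. A space is \emph{$n$-connective} if it is $(n-1)$-connected, with no condition when $n<0$. A map is $n$-connective if its fibres are. Manifolds are metrisable and have no boundary before section 9.

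Directed homotopy colimits commute with finite homotopy limits. They also distribute over products: for directed sets $I_\alpha$,
\begin{equation}\label{distr}
\hocolim_{(i_\alpha)\in\prod I_\alpha}\ \prod_\alpha A_\alpha(i_\alpha)\simeq\prod_\alpha\hocolim_{i\in I_\alpha}A_\alpha(i),
\end{equation}
as one checks on homotopy groups. Our use of `hypercomplete' agrees with Lurie's, since in all our sites the stalks detect isomorphisms of sheaves of sets; compare \cite[Lemma A.3.9]{HA}. Open subspaces of hypercomplete spaces are hypercomplete. We quote the following.

\begin{thm}[{\cite[7.2.1.7, 7.2.1.12, 7.2.3.6]{HTT}}]\label{lurie}
A metrisable space $Y$ of covering dimension at most $e<\infty$ is hypercomplete. If a sheaf $G$ on $Y$ has $n$-connective stalks, then $G(Y)$ is $(n-e)$-connective.
\end{thm}

The Hilbert cube is not hypercomplete \cite[\S6.5.4]{HTT}.

\section{Homotopy sheaves}

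\subsection{Sieves}
Let $Q$ be a poset of subsets of some set, closed under binary intersections. A \emph{sieve} is a downward closed subset $\sU\subset Q$. It is a sieve \emph{on} $U\in Q$ if its members are contained in $U$. Its members contained in $V$ form the \emph{restriction} $\sU|V$. We regard $\sU$ as the presheaf which is a point on members of $\sU$ and empty elsewhere. For a presheaf $F$ on $Q$, put
\[
F(\sU)=\Map(\sU,F)=\holim_{V\in\sU}F(V).
\]
We say that $F$ satisfies \emph{descent} for a sieve $\sU$ on $U$ if $F(U)\to F(\sU)$ is an equivalence.

\begin{lem}\label{sieves}
The following hold for sieves in $Q$.
\begin{enumerate}
\item $F(\bigcup_{i\in I}\sU_i)\simeq\holim_A F(\bigcap_{i\in A}\sU_i)$, where $A$ runs through the non-empty finite subsets of $I$.
\item If $\sV_\alpha\cap\sV_\beta\subset\sU$ whenever $\alpha\ne\beta$, then
\[
F\Bigl(\sU\cup\bigcup_\alpha\sV_\alpha\Bigr)\simeq F(\sU)\times_{\prod_\alpha F(\sU\cap\sV_\alpha)}\prod_\alpha F(\sV_\alpha).
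\]
\item If $\sU_0\subset\sU_1\subset\cdots$, then $F(\bigcup\sU_n)\simeq\holim_nF(\sU_n)$.
\item If $\sU\subset\sV$ and $F$ satisfies descent for $\sU|V$ for every $V\in\sV$, then $F(\sV)\simeq F(\sU)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1)--(3) the union is the homotopy colimit of the corresponding diagram of presheaves, as one sees by evaluating at an element of $Q$. In (4) the hypothesis says that $F|\sV$ is the right Kan extension of $F|\sU$.
\end{proof}

By (1), descent for the sieve generated by a cover is the condition of \cite[Definition 2.2]{BW}. Call a sieve on $U$ \emph{universal} for $F$ if $F$ satisfies descent for its restriction to every $V\subset U$. The next lemma is standard; see \cite[Appendix C]{Hoy}.

\begin{lem}\label{universal}
Let $\sU,\sV$ be sieves on $U$. If $\sU$ is universal and $\sV|V$ is universal for every $V\in\sU$, then $\sV$ is universal.
\end{lem}

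\begin{proof}
Both $F(\sU)$ and $F(\sV)$ map by equivalences to $F(\sU\cap\sV)$, by Lemma \ref{sieves}(4). So $F(U)\simeq F(\sV)$. The same applies after restriction.
\end{proof}

\subsection{The topologies $\sJ_k$}
From now on $X$ is a metrisable space and presheaves are on $\sO(X)$. Let $R_k(X)$, or just $R_k$, be the set of subsets of $X$ with at most $k$ elements, including $\varnothing$. A sieve \emph{covers} $C\subset R_\infty$ if each $S\in C$ is contained in a member of the sieve. A \emph{$\sJ_k$-sheaf} is a presheaf which, for each $U$, satisfies descent for all sieves on $U$ that cover $R_k(U)$. We call these sieves \emph{$k$-covering}. A $\sJ_j$-sheaf is a $\sJ_k$-sheaf when $j\le k$.

\begin{defn}
The space of \emph{germs} of $F$ along $C\subset R_\infty$ is the directed homotopy colimit
\[
F\g C=\hocolim_{\sU\text{ covers }C}F(\sU).
\]
\end{defn}

This is contravariant in $C$ and preserves finite homotopy limits in $F$. It does not change if we add to $C$ subsets of its members. If $C\subset R_\infty(U)$, it depends only on $F|\sO(U)$. Special cases are the \v{C}ech construction and the \emph{stalks}:
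\[
P_kF(U)=F\g{R_k(U)},\qquad F_S=F\g{\{S\}}=\hocolim_{U\supset S}F(U).
\]

Write $L_k$ for $\sJ_k$-sheafification. The maps it inverts are the \emph{$\sJ_k$-local equivalences}. It preserves finite homotopy limits and is a transfinite iterate of $P_k$ \cite[Proposition 6.2.2.7 and its proof]{HTT}. In particular, if $P_kF$ is a sheaf, then it is the sheafification of $F$.

\begin{rem}\label{fibres}
Let $f\colon F\to F'$ be a map of presheaves. A point of $F'\g{R_k}$ is represented by a map $\sU\to F'$, where $\sU$ covers $R_k$. We call $E=F\times_{F'}\sU$ a \emph{fibre} of $f$. For $C\subset R_k$ we have $\sU\g C\simeq *$, so $E\g C$ is the fibre of $F\g C\to F'\g C$ over the image of the given point.
\end{rem}

\section{Gluing germs}

Choose a metric $\rho\le1$ on $X$. Write $B(S,r)$ for the open $r$-neighbourhood of $S$, so that $B(\varnothing,r)=\varnothing$. Give $R_\infty$ the Hausdorff metric $\rho_H$, with $\varnothing$ at distance $1$ from all other points. Each $R_j$ is closed, and the set of all $S$ covered by a given sieve is open. A \emph{family} is a closed subset of $R_\infty$ which contains all subsets of its members.

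Given $S,T\in R_\infty$ and $r,t>0$, put
\[
S'=\{x\in S:\rho(x,T)<r+t\},\qquad T'=\{y\in T:\rho(y,S)<r+t\}.
\]
The triangle inequality gives
\begin{equation}\label{trim}
B(S,r)\cap B(T,t)\subset B(S',r)\cap B(T',t),\qquad \rho_H(S',T')<r+t.
\end{equation}

\begin{lem}\label{MV}
If $C$ and $D$ are families, then $F\g{C\cup D}\simeq F\g C\times_{F\g{C\cap D}}F\g D$.
\end{lem}

\begin{proof}
Take the directed colimit of $F(\sU\cup\sV)\simeq F(\sU)\times_{F(\sU\cap\sV)}F(\sV)$ over all $\sU$ covering $C$ and $\sV$ covering $D$. The only point to check is that every sieve $\sW$ covering $C\cap D$ contains some $\sU\cap\sV$.

For $S\in C$ choose $r=r(S)>0$ so that each of the finitely many $S'\subset S$ satisfies $B(S',r)\in\sW$ if $S'\in D$, and $\rho_H(S',D)\ge2r$ otherwise. For $T\in D$ choose $t=t(T)$ in the same way, with $C$ and $D$ exchanged. Let $\sU$ and $\sV$ be generated by the sets $B(S,r)$ and $B(T,t)$. Given $S$ and $T$, form $S'\in C$ and $T'\in D$ as in \eqref{trim}. If $S'\in D$ or $T'\in C$, then $B(S,r)\cap B(T,t)\in\sW$. Otherwise $\rho_H(S',T')\ge\max(2r,2t)$, contradicting \eqref{trim}.
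\end{proof}

Fix $1\le j<\infty$. For $Z\subset R_j$ let $\partial Z$ be the set of those $T\in R_{j-1}$ which are contained in a member of $Z$. A collection of subsets of $R_j$ is \emph{discrete} if every point has a neighbourhood meeting at most one of them.

\begin{lem}\label{discrete}
If $\{Z_\alpha\}$ is a discrete collection of closed subsets of $R_j$, then
\[
F\Bigl\langle R_{j-1}\cup\bigcup_\alpha Z_\alpha\Bigr\rangle\simeq F\g{R_{j-1}}\times_{\prod_\alpha F\g{\partial Z_\alpha}}\prod_\alpha F\g{Z_\alpha}.
\]
\end{lem}

\begin{proof}
Let sieves $\sU^0$, $\sV^0_\alpha$ and $\sW_\alpha$ cover $R_{j-1}$, $Z_\alpha$ and $\partial Z_\alpha$ respectively. We construct $\sU\subset\sU^0$ covering $R_{j-1}$ and $\sV_\alpha\subset\sV_\alpha^0$ covering $Z_\alpha$ such that
\[
\sV_\alpha\cap\sV_\beta\subset\sU\quad(\alpha\ne\beta),\qquad\sU\cap\sV_\alpha\subset\sW_\alpha.
\]
This suffices. It shows that the tuples $(\sU,(\sV_\alpha))$ satisfying the first condition form a directed set, which is cofinal for each of the four terms. The lemma then follows from Lemma \ref{sieves}(2) and \eqref{distr}.

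For $T\in R_{j-1}$ choose $t=t(T)>0$ with $B(T,t)\in\sU^0$ and such that, for all $T'\subset T$ and all $\alpha$,
\[
B(T',t)\in\sW_\alpha\ \text{ if }T'\in Z_\alpha,\qquad\rho_H(T',Z_\alpha)\ge2t\ \text{ otherwise}.
\]
This is possible by discreteness. Let the sets $B(T,t)$ generate $\sU$. Next, for $S\in Z_\alpha$ choose $r=r(S)>0$ with $B(S,r)\in\sV^0_\alpha$ and such that
\begin{enumerate}
\item[(a)] $B(S',r)\in\sU\cap\sW_\alpha$ for all $S'\subset S$ with $|S'|<j$;
\item[(b)] $\rho_H(S,Z_\beta)\ge2r$ for all $\beta\ne\alpha$;
\item[(c)] $\rho_H(S,R_{j-1})\ge2r$ if $|S|=j$.
\end{enumerate}
Let these sets $B(S,r)$ generate $\sV_\alpha$.

Apply \eqref{trim} to $S\in Z_\alpha$ and $T\in Z_\beta$, $\alpha\neq\beta$, with radii $r(S)$ and $r(T)$. By (b) we cannot have both $S'=S$ and $T'=T$. So one of $S',T'$ has fewer than $j$ elements, and (a) puts the intersection in $\sU$.

Now apply \eqref{trim} to $S\in Z_\alpha$ and $T\in R_{j-1}$, with radii $r(S)$ and $t(T)$. If $|S'|<j$ or $T'\in Z_\alpha$, the intersection is in $\sW_\alpha$. Otherwise $S'=S$ has $j$ elements and $\rho_H(S',T')\ge\max(2r,2t)$, which is impossible.
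\end{proof}

\section{The layers}

Keep $1\le j<\infty$ and fix a point $s\in F\g{R_{j-1}}$. For any subset $Z\subset R_j$ define
\[
\Phi(Z)=\hofib_s\bigl(F\g Z\to F\g{\partial Z}\bigr).
\]
Thus $\Phi(R_j(V))$ is the fibre of $P_jF(V)\to P_{j-1}F(V)$ over the restriction of $s$. When $Z$ is closed, Lemma \ref{discrete} with a single index gives a natural equivalence
\begin{equation}\label{phi}
\Phi(Z)\simeq\hofib_s\bigl(F\g{R_{j-1}\cup Z}\to F\g{R_{j-1}}\bigr).
\end{equation}
We first regard $\Phi$ as a presheaf on the poset of closed subsets of $R_j$. The reduction in the next lemma is a version for closed sets of a familiar one for open covers; see \cite{Pav}.

\begin{lem}\label{closed}
Let $Z\subset R_j$ be closed. Let $\sZ$ be a sieve of closed sets on $Z$ which contains a neighbourhood in $Z$ of every point of $Z$. Then $\Phi(Z)\simeq\Phi(\sZ)$.
\end{lem}

\begin{proof}
By \eqref{phi} and Lemma \ref{MV}, $\Phi$ satisfies descent for covers by two closed sets. By Lemma \ref{discrete} it takes discrete unions to products, so by Lemma \ref{sieves}(2) it satisfies descent for discrete closed covers. Both kinds of cover are stable under restriction, hence universal. By Lemma \ref{universal} it is enough to reach members of $\sZ$ by applying such covers successively.

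By Stone's theorem \cite[4.4.1]{Eng}, $Z$ has an open cover $\bigcup_{n\ge1}\sA_n$ refining $\sZ$ in which each $\sA_n$ consists of disjoint sets. Let $A_n$ be the union of $\sA_n$. Choose a locally finite partition of unity $(\phi_n)$ subordinate to $(A_n)$ and put $h=\sum n\phi_n$. Then $h^{-1}[0,m]\subset A_1\cup\dots\cup A_m$.

Now $Z$ is the union of two closed sets, namely the discrete unions of the sets $h^{-1}[m-1,m]$ for even and for odd $m$. By normality each $h^{-1}[m-1,m]$ is a finite union of closed sets $Z'$, each contained in some $A_n$. Such a $Z'$ is the discrete union of the closed sets $Z'\cap A$ with $A\in\sA_n$, and these belong to $\sZ$.
\end{proof}

For open $W\subset R_j$, let $\sZ_W$ be the sieve of closed subsets of $R_j$ contained in $W$. In analogy with \cite[\S7.3.4]{HTT}, put $G(W)=\Phi(\sZ_W)$. We call $G$ the \emph{$j$th layer} of $F$ at $s$.

\begin{prop}\label{layer}
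The presheaf $G$ is a sheaf, in the ordinary sense, on the metric space $R_j$. Moreover:
\begin{enumerate}
\item $\Phi(R_j(V))\to G(R_j(V))$ is an equivalence for every open $V\subset X$.
\item $\hocolim_{W\supset Z}G(W)\simeq\Phi(Z)$ for every closed $Z\subset R_j$.
\item The stalk of $G$ at $S$ is contractible if $|S|<j$. If $|S|=j$, it is
\[
\hofib_s\Bigl(F_S\to\holim_{T\subsetneq S}F_T\Bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\{W_i\}$ be an open cover of $W$. Its \v{C}ech homotopy limit is $\Phi(\bigcup\sZ_{W_i})$, by Lemma \ref{sieves}(1). This is equivalent to $\Phi(\sZ_W)$ by Lemmas \ref{closed} and \ref{sieves}(4). So $G$ is a sheaf.

For (1), note that on subsets of $R_j(V)$ the functor $\Phi$ is the same whether it is formed in $X$ or in $V$. Apply Lemma \ref{closed} to the metric space $V$, with $Z=R_j(V)$ and $\sZ=\sZ_{R_j(V)}$.

For (2), open and closed neighbourhoods of $Z$ are mutually cofinal. So the left side is $\hocolim_N\Phi(N)$, over the closed neighbourhoods $N$ of $Z$. Every sieve covering $R_{j-1}\cup Z$ covers some $R_{j-1}\cup N$, so \eqref{phi} identifies this with $\Phi(Z)$.

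By (2) the stalk at $S$ is $\Phi(\{S\})$. This is contractible when $|S|<j$, by \eqref{phi}. When $|S|=j$, the sieves generated by the sets $B(S\setminus\{x\},r)$, $x\in S$, are cofinal among those covering $\partial\{S\}$. For small $r$ the intersections of these sets are the $B(T,r)$ with $T\subsetneq S$. Lemma \ref{sieves}(1) now gives $F\g{\partial\{S\}}\simeq\holim_{T\subsetneq S}F_T$.
\end{proof}

For disjoint open sets $V_1,\dots,V_j$ in $X$, the \emph{box} $[V_1,\dots,V_j]$ is the set of $S\in R_j$ which meet every $V_i$. It is homeomorphic to $V_1\times\dots\times V_j$, and it is open and closed in $R_j(V_1\cup\dots\cup V_j)$. The boxes form a basis of $R_j\setminus R_{j-1}$.

\section{Homotopy sheafification}

\subsection{Finite stages}

\begin{thm}\label{finite}
For $k<\infty$, the presheaf $P_kF$ is a $\sJ_k$-sheaf. Hence $F\to P_kF$ is a $\sJ_k$-sheafification.
\end{thm}

\begin{proof}
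The presheaf $P_0F$ is constant with value $F(\varnothing)$. It is a $\sJ_0$-sheaf because a non-empty sieve has a least element.

Let $k\ge1$ and let $\sU$ be a $k$-covering sieve on an open set, which we may take to be $X$. By induction $P_{k-1}F$ satisfies descent for $\sU$. So it suffices to prove descent for the fibre of $P_kF\to P_{k-1}F$ over each $s\in P_{k-1}F(X)$. By Proposition \ref{layer}(1) this fibre is $V\mapsto G(R_k(V))$, where $G$ is the $k$th layer. The sets $R_k(V)$ with $V\in\sU$ form an open cover of $R_k(X)$, and $R_k(V\cap V')=R_k(V)\cap R_k(V')$. The claim follows since $G$ is a sheaf.
\end{proof}

\begin{prop}\label{vanish}
Let $m<\infty$ and let $E$ be a presheaf. Assume one of the following.
\begin{enumerate}
\item[(i)] $E\to*$ is a $\sJ_m$-local equivalence.
\item[(ii)] $X^j$ is hypercomplete for $j\le m$, and $E_S\simeq*$ for all $S\in R_m$.
\end{enumerate}
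Then $E\g D\simeq*$ for every family $D\subset R_m$.
\end{prop}

\begin{proof}
We treat families $D\subset R_j$ by induction on $j\le m$. The case $j=0$ holds because $E(\varnothing)\simeq*$ under either hypothesis. For $j\ge1$ we know that $E\g{R_{j-1}}\simeq *$. Let $G$ be the $j$th layer of $E$ at a point of this space.

We claim that $G$ is contractible on all open subsets of a box. Under (ii) this follows from Proposition \ref{layer}(3), since a box is homeomorphic to an open subset of $X^j$. Under (i), Theorem \ref{finite} gives $P_jE\simeq P_{j-1}E\simeq*$, so $G(R_j(V))\simeq*$ for every $V$. The value of $G$ on a box is a direct factor of such a space, hence contractible. The boxes $[V_1',\dots,V_j']$ with $V_i'\subset V_i$ form a basis of $[V_1,\dots,V_j]$ closed under finite intersections, and the claim follows by descent.

By descent again, $G$ is contractible on all open subsets of $R_j\setminus R_{j-1}$. So $\Phi(Z)\simeq*$ for closed $Z$ disjoint from $R_{j-1}$, by Proposition \ref{layer}(2). Let $N$ be a closed neighbourhood of $R_{j-1}$ in $R_j$. The cover of $D$ by $D\cap N$ and $D\setminus\Int N$ shows that $\Phi(D)\simeq\Phi(D\cap N)$. Every sieve covering $R_{j-1}$ covers some $N$, so \eqref{phi} gives $\hocolim_N\Phi(D\cap N)\simeq*$. Thus $\Phi(D)\simeq*$, and so $E\g{R_{j-1}\cup D}\simeq*$. Finally
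\[
E\g{R_{j-1}\cup D}\simeq E\g{R_{j-1}}\times_{E\g{R_{j-1}\cap D}}E\g D\simeq E\g D
\]
by Lemma \ref{MV} and the inductive hypothesis.
\end{proof}

\subsection{The infinite stage}
Extending a germ from $R_n$ to $R_{n+1}$ may force us to shrink the sieve on which it is defined. The next proof keeps this shrinking bounded over infinitely many steps.

\begin{prop}\label{patch}
Suppose that $E\g D\simeq*$ for every family $D$ contained in some $R_m$ with $m<\infty$. Then $E\g{R_\infty}$ is non-empty.
\end{prop}

\begin{proof}
Fix real numbers $t_0>t_1>\dots>1$. We construct functions $r_n\colon R_n\to(0,\infty)$. Given $r_0,\dots,r_n$, let $\sU_n(t)$ be the sieve generated by the sets
\[
B(S,t\,r_m(S)),\qquad m\le n,\quad S\in R_m.
\]
We also construct points $s_n\in E(\sU_n(t_n))$ such that $s_{n+1}$ and $s_n$ have homotopic restrictions to $\sU_n(t_{n+1})$. Their restrictions then give a point of
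\[
\holim_nE(\sU_n(1))\simeq E\Bigl(\bigcup_n\sU_n(1)\Bigr).
\]
This finishes the proof, since the union covers $R_\infty$.

Start with any $r_0$ and any $s_0\in E(\varnothing)$. Given the data up to stage $n$, put $\sT=\sU_n(t_{n+1})$. Let $D$ be the closure of the set of those $S\in R_{n+1}$ which are covered by $\sT$. It is a family, because if $S_i\to S$ then each subset of $S$ is a limit of subsets of the $S_i$.

We check that $\sU_n(t_n)$ covers $D$. It covers $R_n$, so let $S\in D$ have $n+1$ elements. Choose $S_i\to S$ with $S_i\subset B(T_i,t_{n+1}a_i)$, where $T_i\in R_{m_i}$, $m_i\le n$ and $a_i=r_{m_i}(T_i)$. Then $S_i$ is within distance $t_{n+1}a_i$ of a subset of $T_i$. Hence
\[
\liminf_i\, t_{n+1}a_i\ge\rho_H(S,R_n)>0.
\]
For large $i$ we therefore have $\rho_H(S,S_i)<(t_n-t_{n+1})a_i$, and so $S\subset B(T_i,t_na_i)$.

Thus $s_n$ defines a point of $E\g D$. This space is connected and $E\g{R_{n+1}}$ is non-empty. So there are a sieve $\sV$ covering $R_{n+1}$, a point $s'\in E(\sV)$, and a sieve $\sW\subset\sV\cap\sU_n(t_n)$ covering $D$ on which $s'$ and $s_n$ are homotopic. For $S\in R_{n+1}$ choose $\epsilon=\epsilon(S)>0$ with $B(S,\epsilon)\in\sV$ and such that, for all $S'\subset S$,
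\[
B(S',\epsilon)\in\sW\ \text{ if }S'\in D,\qquad\rho_H(S',D)\ge\epsilon\ \text{ otherwise}.
\]
Let these sets $B(S,\epsilon)$ generate the sieve $\sV'$.

We claim that $\sT\cap\sV'\subset\sW$. Let $U\in\sT$ be contained in $B(S,\epsilon)$, and put $S'=\{x\in S:\rho(x,U)<\epsilon\}$. For each $x\in S'$ choose a point of $U$ at distance less than $\epsilon$ from $x$. These points form a member of $D$ at distance less than $\epsilon$ from $S'$. Hence $S'\in D$, and $U\subset B(S',\epsilon)\in\sW$.

By Lemma \ref{sieves}(1), $s_n|\sT$ and $s'|\sV'$ now glue to a point $s_{n+1}\in E(\sT\cup\sV')$. Setting $r_{n+1}=\epsilon/t_{n+1}$ makes $\sT\cup\sV'=\sU_{n+1}(t_{n+1})$, as required.
\end{proof}

\begin{thm}\label{infinite}
If $f\colon F\to F'$ is a $\sJ_m$-local equivalence for every finite $m$, then $P_\infty f$ is an objectwise equivalence. For every $F$, the map $F\to P_\infty F$ is a $\sJ_\infty$-sheafification.
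\end{thm}

\begin{proof}
By Theorem \ref{finite} the hypothesis passes to open subsets, so it suffices to evaluate on $X$. Let $E=F\times_{F'}\sU$ be a fibre of $f$, with $\sU$ covering $R_\infty$. Since $L_m$ preserves pullbacks, $L_mE\simeq L_m\sU\simeq*$ for all finite $m$. Propositions \ref{vanish} and \ref{patch} show that $E\g{R_\infty}$ is non-empty. Hence $f\g{R_\infty}$ is surjective on $\pi_0$.

The diagonal $F\to F\times_{F'}F$ satisfies the same hypothesis as $f$, and germs preserve pullbacks. So all iterated diagonals of $f\g{R_\infty}$ are surjective on $\pi_0$ too. A map of spaces with this property is an equivalence.

Every $\sJ_m$-sheaf is a $\sJ_\infty$-sheaf, so this applies to $F\to L_\infty F$. It gives $P_\infty F\simeq P_\infty L_\infty F\simeq L_\infty F$, compatibly with the maps from $F$.
\end{proof}

Theorems \ref{finite} and \ref{infinite} prove Theorem \ref{general}(1).

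\section{A model for the Taylor tower}

\subsection{Hypercompleteness}
The following is Theorem \ref{general}(2).

\begin{thm}\label{hyper}
For $0\le k\le\infty$ the following are equivalent.
\begin{enumerate}
\item $X^j$ is hypercomplete for every finite $j\le k$.
\item Every map of presheaves which is an equivalence on the stalks at all $S\in R_k$ is a $\sJ_k$-local equivalence.
\item Every such map between $\sJ_k$-sheaves is an objectwise equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and let $f$ be an equivalence on these stalks. Suppose first that $k$ is finite. A fibre $E$ of $f$ has contractible stalks on $R_k$, so $E\g{R_k}\simeq*$ by Proposition \ref{vanish}. Thus $P_kf$ is an equivalence on $X$, and likewise on each open subset. Theorem \ref{finite} gives (2). If $k=\infty$, this shows that $f$ is a $\sJ_m$-local equivalence for all finite $m$, and Theorem \ref{infinite} gives (2). Clearly (2) implies (3).

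Assume (3). Let $1\le j\le k$ be finite and let $H\to H'$ be a stalkwise equivalence of sheaves on $X^j$. For a subspace $Z\subset X^j$, write $\Gamma(Z,H)$ for the global sections of the pullback of $H$ to $Z$. For closed $Z$ put
\[
F(U)=\Gamma(Z\cap U^j,H),
\]
and define $F'$ in the same way from $H'$. These are $\sJ_k$-sheaves, since $U\mapsto Z\cap U^j$ preserves intersections and takes $k$-covers to open covers. For small $r$ the set $B(S,r)^j$ is a disjoint union of small neighbourhoods of the points of $S^j$. Hence $F_S\simeq\prod_{y\in Z\cap S^j}H_y$, and similarly for $F'$. By (3), $\Gamma(Z,H)\simeq\Gamma(Z,H')$.

An open set $W\subset X^j$ is a union of closed sets $Z_n$ with $Z_n\subset\Int Z_{n+1}$. Then $H(W)\simeq\holim_nH(\Int Z_n)\simeq\holim_n\Gamma(Z_n,H)$, and similarly for $H'$. So $H(W)\simeq H'(W)$, which proves (1).
\end{proof}

Covering dimension is subadditive on products of metrisable spaces \cite[\S4.1]{EngD}. So (1) holds for every $k$ when $\dim X<\infty$, by Theorem \ref{lurie}.

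\subsection{Small discs}
Call $\sB\subset\sO(X)$ a \emph{$k$-basis} if it contains a basis of neighbourhoods of each $S\in R_k$. We do not ask that it be closed under intersections. The main example is $\sO_k(M)$ for a manifold $M$. Let $T_kF$ be the right Kan extension of $F|\sB$ to $\sO(X)$. By adjunction, $T_kF(\sU)\simeq\holim_{V\in\sB\cap\sU}F(V)$ for each sieve $\sU$. So the definition
\[
\cT_kF=P_kT_kF
\]
extends the one in the introduction.

\begin{thm}\label{model}
Let $X$ satisfy the conditions of Theorem \ref{hyper} and let $\sB$ be a $k$-basis. Then $F\to\cT_kF$ is a $\sJ_k$-sheafification for every presheaf $F$.
\end{thm}

\begin{proof}
The map $F\to T_kF$ is an equivalence on $\sB$, hence on the stalks at all $S\in R_k$. By Theorem \ref{hyper} it is a $\sJ_k$-local equivalence. The map $T_kF\to P_kT_kF$ is a sheafification by Theorem \ref{general}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
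For presheaves on $\sO(M)$ this is Theorem \ref{model}. On $\Man$, let $T_k$ be right Kan extension from the full subcategory of disjoint unions of at most $k$ copies of $\RR^d$, and let $P_k$ be the plus construction of the site \cite[\S6.2.2]{HTT}. The slice of $\Man$ over $M$ is equivalent to $\sO(M)$, so both functors commute with restriction to $\sO(M)$. This makes $\cT_kF=P_kT_kF$ a presheaf on $\Man$.

Let $F\to LF$ be the sheafification on $\Man$, and let $S\in R_k(M)$. The functor $F\mapsto(F|\sO(M))_S$ preserves homotopy colimits. It inverts the inclusion of any $k$-covering sieve of a manifold $N$ in the presheaf represented by $N$, because every germ at $S$ of an embedding into $N$ factors through a member of the sieve. Hence it inverts $F\to LF$. Theorems \ref{hyper} and \ref{model}, applied on each $\sO(M)$, give $\cT_kF\simeq\cT_kLF\simeq LF$ under $F$.
\end{proof}

\begin{rem}\label{eps}
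Let $M$ be compact and $k<\infty$. Let $\sO_k^\epsilon(M)\subset\sO_k(M)$ consist of the sets whose components have diameter less than $\epsilon$. Since $R_k(M)$ is compact, the sieves generated by the $\sO_k^\epsilon(M)$ are cofinal among the $k$-covering sieves. So for every presheaf,
\[
L_kF(M)\simeq\hocolim_{\epsilon\to0}\ \holim_{V\in\sO_k^\epsilon(M)}F(V).
\]
\end{rem}

\subsection{Other targets and the classical model}
Say that a presheaf $F$ on $\sB$ \emph{satisfies descent} if $F(U)\simeq\holim_{V\in\sB\cap\sU}F(V)$ for every $U\in\sB$ and every $k$-covering sieve $\sU$ on $U$.

\begin{cor}\label{targets}
Under the hypotheses of Theorem \ref{model}, the following hold for presheaves with values in any $\infty$-category $\sC$ with small limits.
\begin{enumerate}
\item Let $\chi\colon I\to\sO(U)$ be a small diagram. Suppose that for each $S\in R_k(U)$ the full subcategory $I_S=\{i:S\subset\chi(i)\}$ is weakly contractible. Then $F(U)\simeq\holim_iF(\chi(i))$ for every $\sJ_k$-sheaf $F$.
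\item Restriction is an equivalence from $\sJ_k$-sheaves to presheaves on $\sB$ which satisfy descent. Its inverse is right Kan extension.
\item The map $F\to T_kF$ is a $\sJ_k$-sheafification if and only if $F|\sB$ satisfies descent.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), applying $\Map_\sC(c,-)$ reduces us to spaces. The homotopy colimit of the presheaves represented by the $\chi(i)$ has stalk $|I_S|$ at $S$. Its map to the presheaf represented by $U$ is therefore a $\sJ_k$-local equivalence, by Theorem \ref{hyper}. Now map into $F$.

For (2), let $\sU$ be a $k$-covering sieve on $U$. Part (1) applies to $I=\sB\cap\sU$, since each $I_S$ is non-empty and codirected. So a sheaf $F$ satisfies descent on $\sB$, and $F\simeq T_kF$. Conversely, suppose that $F$ satisfies descent on $\sB$. Then $F|(\sB\cap\sO(U))$ is right Kan extended from $\sB\cap\sU$, and so $T_kF(U)\simeq T_kF(\sU)$.

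For (3), part (2) shows that $T_kF$ is a sheaf exactly when $F|\sB$ satisfies descent. It also shows that maps into a sheaf depend only on the restriction of the source to $\sB$, where $F$ and $T_kF$ agree.
\end{proof}

Replacing $\sC$ by its opposite gives the statements for cosheaves. For isotopy invariant functors on manifolds, (1) is part of \cite[Theorems 1.8 and 1.9]{Ara}.

\begin{rem}\label{old}
If $F$ is an isotopy invariant presheaf on a manifold, then $T_kF$ is already a $\sJ_k$-sheaf, by \cite[Theorem 5.1]{BW} in the continuous smooth case and by \cite[\S1]{Ara} in general. Hence $\cT_kF=P_kT_kF\simeq T_kF$, and our model reduces to the classical one.
\end{rem}

\section{Connectivity and convergence}

Theorem \ref{bound} follows from the next two results and Theorem \ref{model}.

\begin{thm}\label{conn}
Let $\dim X\le d$ and $k<\infty$. If $f\colon F\to F'$ is $n$-connective on the stalks at all $S\in R_k$, then $L_kF(X)\to L_kF'(X)$ is $(n-k(d+1))$-connective.
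\end{thm}

\begin{proof}
We may assume $n\ge k(d+1)$. Let $E$ be a fibre of $f$. It has $n$-connective stalks on $R_k$, and in particular $E\g{R_0}=E_\varnothing$ is $n$-connective. By Theorem \ref{finite} and Remark \ref{fibres}, it suffices to show that $E\g{R_j}\to E\g{R_{j-1}}$ is $(n-j(d+1))$-connective for $1\le j\le k$.

Each fibre of this map is $G(R_j)$ for a $j$th layer $G$ of $E$. The poset of proper subsets of a $j$-element set $S$ has a nerve of dimension $j-1$, so $\holim_{T\subsetneq S}E_T$ is $(n-j+1)$-connective. By Proposition \ref{layer}(3), the stalks of $G$ are $(n-j)$-connective.

Each stratum $R_i\setminus R_{i-1}$ is an $F_\sigma$ set in $R_j$ and is locally homeomorphic to open subsets of $X^i$. The product and sum theorems for metrisable spaces \cite[\S4.1]{EngD} give $\dim R_j\le jd$. Now Theorem \ref{lurie} shows that $G(R_j)$ is $(n-j-jd)$-connective.
\end{proof}

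\begin{prop}
Let $M$ be a non-empty closed $d$-manifold, with $d\ge1$ and $1\le k<\infty$. Put $N=k(d+1)$. For every $n>N$ there is a presheaf $E$ of pointed $n$-connective spaces with $\pi_{n-N}L_kE(M)\ne0$.
\end{prop}

\begin{proof}
Let $E(\varnothing)=K(\ZZ/2,n)$, and $E(U)=*$ for $U\ne\varnothing$. Let $G$ be the $k$th layer at the base point. For a non-empty box $W=[V_1,\dots,V_k]$, consider the cube $A\mapsto E(\bigcup_{i\in A}V_i)$, where $A\subset\{1,\dots,k\}$. Its total fibre is $\Omega^kK(\ZZ/2,n)$. This total fibre maps to $\Phi(W)$, and hence to $G(W)$. By Proposition \ref{layer}(3), the resulting map to the stalk at any point of $W$ is an equivalence. The stalks on $R_{k-1}$ are contractible.

Since $R_k$ is hypercomplete, it follows that $G$ is an Eilenberg--Mac Lane sheaf $K(\mathcal F,n-k)$ \cite[\S7.2.2]{HTT}. The coefficient sheaf $\mathcal F$ has zero stalks on $R_{k-1}$. On the complement it is locally constant with stalk $\ZZ/2$, hence constant. The space $R_k$ is compact, and $R_k\setminus R_{k-1}$ is a non-empty $kd$-manifold. Poincar\'e duality gives
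\[
\pi_{n-N}G(R_k)\cong H^{kd}(R_k;\mathcal F)\cong H_c^{kd}(R_k\setminus R_{k-1};\ZZ/2)\ne0.
\]
There is a fibre sequence $G(R_k)\to L_kE(M)\to L_{k-1}E(M)$. Its base is $(n-N+d+1)$-connective by Theorem \ref{conn}, so it has trivial $\pi_{n-N+1}$. The group above therefore injects into $\pi_{n-N}L_kE(M)$.
\end{proof}

In the language of \cite[\S7.2.1]{HTT}, the $\infty$-topos of $\sJ_k$-sheaves on such an $M$ has homotopy dimension exactly $k(d+1)$. We do not determine the best constant for an individual open manifold.

Theorem \ref{infinite} shows that the finite stages of the tower jointly detect equivalences of $\sJ_\infty$-sheaves. For isotopy invariant $F$ on a manifold one even has $L_\infty F\simeq\holim_mL_mF$, by Remark \ref{old}. This stronger statement fails in general, on every non-discrete $X$.

\begin{expl}\label{diverge}
Let $x\in X$ be a non-isolated point, and choose $S_m\subset B(\{x\},1/m)$ with $|S_m|=m$. Let $F(U)$ be the set of finite subsets of $R_\infty(U)$, with restriction given by intersection. Put $a_m=\{S_1,\dots,S_m\}\in F(X)$. Then $a_m$ and $a_{m+1}$ agree on all open sets not containing $S_{m+1}$, and these form an $m$-cover. So $(a_m)$ defines an element of $\lim_mP_mF(X)$.

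Suppose that it comes from $P_\infty F(X)$, say from a compatible collection $(b_U)_{U\in\sU}$. Choose $U\in\sU$ containing $x$. For all large $m$ we have $S_m\subset U$, and $b_U$ has the same germ at $S_m$ as $a_m$. Hence $S_m\in b_U$ for all large $m$, which contradicts the finiteness of $b_U$.
\end{expl}

\section{Homotopy sheaves and polynomial functors}

Following \cite[\S2 and \S7]{BW}, a presheaf is \emph{polynomial of degree $\le k$} if it satisfies descent for the covers $\{U\setminus A_i\}$ of open sets $U$, where $A_0,\dots,A_k$ are disjoint closed subsets of $U$. It is \emph{good} if it satisfies descent for unions of increasing sequences. We remove isotopy invariance from the comparison in \cite[Theorem 7.2]{BW} as well.

\begin{thm}
Let $X$ be locally compact and second countable, and let $k<\infty$. A presheaf is a $\sJ_k$-sheaf if and only if it is good and polynomial of degree $\le k$.
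\end{thm}

\begin{proof}
Both kinds of cover are $k$-covers, which gives one direction. Both are stable under restriction. So for the converse, by Lemma \ref{universal}, it is enough to reach members of a given $k$-covering sieve $\sU$ on $U$ by applying such covers successively.

An increasing union reduces us to an open set $V$ with compact closure $K\subset U$. Since $R_k(K)$ is compact, there is $\epsilon>0$ with $B(S,\epsilon)\in\sU$ for all $S\in R_k(K)$. Cover $K$ by finitely many balls of radius $\epsilon/4$. About each centre take $k+1$ spheres with distinct radii between $\epsilon/4$ and $\epsilon/2$. These are disjoint closed sets. Using them as the $A_i$, one centre at a time, we reach open sets $V'$ obtained from $V$ by deleting one sphere about each centre.

The balls bounded by the deleted spheres cover $V'$ and meet it in open and closed subsets. So $V'$ is a finite disjoint union of open pieces of diameter less than $\epsilon$. If there are more than $k$ pieces, take $k+1$ of them as the $A_i$ to lower their number. We end with unions of at most $k$ pieces. Each lies in $B(S,\epsilon)$ for some $S\in R_k(K)$, and so belongs to $\sU$.
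\end{proof}

\section{Boundary case}

Let $M$ have non-empty compact boundary, and let $\sO^\partial(M)$ be the poset of open sets containing $\partial M$. As in \cite[\S9]{BW}, a $k$-cover is now a collection in $\sO^\partial(M)$ which accommodates every set of at most $k$ interior points. Let $\sO^\partial_k(M)$ consist of the disjoint unions of an open collar and at most $k$ discs. Define $\cT_kF$ using these.

\begin{prop}
For $0\le k\le\infty$ and every presheaf $F$ on $\sO^\partial(M)$, the map $F\to\cT_kF$ is a $\sJ_k$-sheafification.
\end{prop}

\begin{proof}
The pointed space $X=M/\partial M$ is metrisable and finite-dimensional, and $\sO^\partial(M)$ is the poset of open neighbourhoods of its base point $x_0$. Extend $F$ to a presheaf $\widetilde F$ on $\sO(X)$ by putting $\widetilde F(U)=*$ when $x_0\notin U$. This is the right Kan extension. So $F\mapsto\widetilde F$ is fully faithful, and $\widetilde F(\sU)\simeq F(\sU\cap\sO^\partial(M))$ for each sieve $\sU$.

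For $U\ni x_0$, the intersections with $\sO^\partial(M)$ of the $(k+1)$-covering sieves on $U$ are exactly the $k$-covering sieves in the new sense. Hence $F$ is a $\sJ_k$-sheaf if and only if $\widetilde F$ is a $\sJ_{k+1}$-sheaf. The members of $\sO_k^\partial(M)$, together with all open sets avoiding $x_0$, form a $(k+1)$-basis of $X$. For this basis, $\cT_{k+1}\widetilde F$ is the extension of $\cT_kF$. The result now follows from Theorem \ref{model}.
\end{proof}

Compactness of $\partial M$ is what makes $M/\partial M$ metrisable. We do not treat non-compact boundaries.

\end{document}
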